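\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}

\newcommand{\drr}{\operatorname{drr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathrm{K}}

\begin{document}

\title{Prescribing the dimension-rank ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AH algebras, dimension growth, perforation}
\subjclass[2020]{Primary 46L35, Secondary 46L80}

\begin{abstract}
Toms proved that every element of $[0,\infty]$ is the dimension-rank ratio of a
simple unital AH algebra with stable rank one and a unique state on $\mathrm{K}_0$.
We give a short and self-contained proof. One explicit recursion produces the
algebras for all values of the ratio, including $0$ and $\infty$. The spectra of the
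building blocks are products of real projective planes, and the torsion in their
$\mathrm{K}$-theory reduces the lower bound on the ratio to an equation in
$\mathrm{K}_0$. No infinite products or tracial estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Dimension growth separates the simple approximately homogeneous (AH) $C^*$-algebras
which absorb the Jiang-Su algebra $\mathcal{Z}$ from examples such as those of
Villadsen (\cite{V}). It can be read off from a given inductive system, but one
algebra is the limit of many systems. To obtain an invariant, one has to take
account of them all.

By a \emph{decomposition} of a unital $C^*$-algebra $A$ we mean an isomorphism
$A \cong \lim_{j \to \infty}(A_j,\psi_j)$, where the $\psi_j$ are unital and
\begin{equation}\label{blocks}
A_j = \bigoplus_{l=1}^{m_j} p_{j,l}(\mathrm{C}(Y_{j,l}) \otimes \mathcal{K})p_{j,l}.
\end{equation}
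Here the $Y_{j,l}$ are compact Hausdorff spaces, $\mathcal{K}$ denotes the compact
operators, and the $p_{j,l}$ are projections of constant non-zero rank. The unital
AH algebras are those which have a decomposition.

\begin{dfs}[Toms, Definition 2.1, \cite{To1}]
The dimension-rank ratio $\drr(A) \in [0,\infty]$ of a unital AH algebra $A$ is the
infimum, over all decompositions of $A$, of
\[
\limsup_{j \to \infty} \ \max_{1 \leq l \leq m_j}
\frac{\dim(Y_{j,l})}{\rank(p_{j,l})}.
\]
\end{dfs}

The main result of \cite{To1}, its Theorem 5.1, says that each $c \in [0,\infty]$
is the dimension-rank ratio of a simple unital AH algebra of stable rank one whose
$\K_0$-group has a unique state. The proof there treats $c=0$, $c=\infty$, and
$0<c<\infty$ separately. It refers to \cite{V} for simplicity, for stable rank one,
and for the fact that certain $\K_0$-classes remain non-positive in the limit. It
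then passes to decompositions over CW-complexes, and uses the unique state to
estimate the ranks of these classes on each summand.

The theorem can now also be reached through the radius of comparison, which is at
most half the dimension-rank ratio (\cite{To2}; see \cite[Lemma 5.1]{AA}). Elliott,
Li, and Niu compute this radius for Villadsen algebras and realise all of its values
(\cite[Section 3]{ELN}), and Hirshberg and Phillips compute both invariants for
systems with several seed spaces (\cite[Section 1]{HP}). Stable rank one is then
supplied by \cite[Theorem 4.1]{EHT}. Recently, Elliott and Niu have identified the
radius of comparison of any simple unital diagonal AH algebra with half its mean
dimension (\cite{EN}). In the constructions of \cite{To1}, \cite{ELN}, and \cite{HP},
each point evaluation lowers the ratio of dimension to rank. A prescribed value is
therefore reached by adjusting an infinite product, and the tail of this product
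must be controlled if the obstruction to comparison is to survive.

We keep Villadsen's diagonal maps and his use of characteristic classes, together
with Toms's idea of playing perforation against the stability of vector bundles.
Three choices then remove the estimates.
\begin{enumerate}
\item[(i)] A stage with $d$ factors in its spectrum is mapped into the next by
exactly $d$ co-ordinate projections and one point evaluation. The survival of the
obstruction becomes the inequality $(d+1)k-d \geq 1$ for $k \geq 1$.
\item[(ii)] The number of factors at each stage is obtained by rounding the desired
dimension. There are always enough of them, and the surplus is left unused by the
incoming map. No parameters remain to be adjusted, and there are no cases.
\item[(iii)] The factors are real projective planes. Our non-positive classes then
satisfy equations $mx=k[1_A]$, and such an equation determines the rank of $x$
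exactly, on every summand of every late stage of every decomposition.
\end{enumerate}
Some of this has precedent. Toms and Winter allow arbitrary seed spaces and unused
co-ordinates in \cite{TW}, and R{\o}rdam works in \cite{R2} with a combinatorially
described family of sums of line bundles which is preserved by the connecting maps.
The arguments for simplicity and stable rank one are the usual ones
(\cite{Go}, \cite[Proposition 10]{V}, \cite{EHT}), the latter based on approximation
by nilpotents as in \cite{R1}. They are brief for our system, and we give them in
full. The proof of the theorem assumes only textbook facts about inductive limits,
$\K_0$, vector bundles, and Stiefel-Whitney classes.

The paper has two further sections: section 2 bounds the dimension-rank ratio from
below and describes the $\K$-classes to be used; section 3 constructs the algebras
and proves the theorem.

\section{Ordered $\mathrm{K}$-theory}

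For a compact Hausdorff space $Y$, the positive elements of $\K^0(Y)$ are the classes
of complex vector bundles. We write $\theta$ for the trivial complex line bundle, and
$\rank(x)$ for the virtual dimension of a class $x$. A projection
$p \in \mathrm{C}(Y) \otimes \mathcal{K}$ of constant non-zero rank is full, so that
\[
\K_0\big(p(\mathrm{C}(Y) \otimes \mathcal{K})p\big) \cong \K^0(Y)
\]
as ordered groups, with the class of the unit corresponding to $[p]$.

We begin with a classical fact. A proof is included because we use it for spaces
which need not be CW-complexes.

\begin{lms}[cf. Husemoller, Chapter 9, Theorem 1.2, \cite{H}]\label{stable}
Let $Y$ be a compact Hausdorff space. If $x \in \K^0(Y)$ has constant rank at least
$\dim(Y)/2$, then $x$ is positive.
\end{lms}

\begin{proof}
Write $x=[\omega]-k[\theta]$ with $k \geq 0$. We remove trivial summands from
$\omega$ one at a time, so it is enough to show that a bundle $\omega$ of rank
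$r>\dim(Y)/2$ has a nowhere vanishing section. If $Y$ is a finite simplicial
complex, then a unit section can be built skeleton by skeleton, since maps
$\mathrm{S}^{j-1} \to \mathrm{S}^{2r-1}$ are null-homotopic for $j<2r$.

In general, $\omega$ is pulled back from such a complex of dimension at most
$\dim(Y)$. Indeed, represent $\omega$ by a projection $e:Y \to \mathrm{M}_N$. Choose
a finite open cover $(U_\alpha)$ whose nerve has dimension at most $\dim(Y)$, and
points $y_\alpha$ such that $\|e(y)-e(y_\alpha)\|<1/4$ for $y \in U_\alpha$. For a
point $t=(t_\alpha)$ of the nerve, the matrix $\sum t_\alpha e(y_\alpha)$ is within
$1/4$ of $e(y)$ whenever $y \in \bigcap_{t_\alpha>0}U_\alpha$. Its spectral
projection $e'(t)$ for $(1/2,\infty)$ is therefore continuous in $t$ and within
$1/2$ of $e(y)$. A partition of unity subordinate to the cover gives a map $h$ from
$Y$ to the nerve with $\|e' \circ h-e\|<1$, so $e$ is equivalent to $e' \circ h$.
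\end{proof}

\begin{props}\label{lower}
Let $A$ be a unital AH algebra. Suppose that $x \in \K_0(A)$ is not positive, and
that $mx=k[1_A]$ for integers $m \geq 1$ and $k \geq 0$. Then, $\drr(A) \geq 2k/m$.
\end{props}

\begin{proof}
Take any decomposition of $A$, with notation as in (\ref{blocks}). By the continuity
of $\K_0$, for every large $j$ there is a pre-image $x_j \in \K_0(A_j)$ of $x$ with
$mx_j=k[1_{A_j}]$. The component of $x_j$ in $\K^0(Y_{j,l})$ thus has constant rank
$(k/m)\rank(p_{j,l})$. For some $l$ this component is not positive, and Lemma
\ref{stable} gives $\dim(Y_{j,l})/\rank(p_{j,l})>2k/m$.
\end{proof}

Now put $P=\mathbb{R}\mathrm{P}^2$, and let $\eta$ be the complexification of the
tautological real line bundle over $P$. Let $\eta_s$ be the pull-back of $\eta$ to
$P^d$ along the $s^{\mathrm{th}}$ co-ordinate. For a non-empty set
$S \subseteq \{1,\ldots,d\}$ and an integer $k$, define
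\[
y(S,k)=\sum_{s \in S}[\eta_s]-k[\theta] \in \K^0(P^d).
\]
Part (ii) below is the mod $2$ form of Villadsen's obstruction (\cite{V}).

\begin{lms}\label{planes}
With this notation:
\begin{enumerate}
\item[(i)] $2y(S,k)=2(|S|-k)[\theta]$;
\item[(ii)] if $k \geq 1$, then $y(S,k)$ is not positive.
\end{enumerate}
\end{lms}

\begin{proof}
For (i), view $\eta \oplus \eta$ as the quotient of
$\mathrm{S}^2 \times \mathbb{C}^2$ by $(v,\zeta) \sim (-v,-\zeta)$. The unitary
\[
u(v)=\begin{pmatrix} v_1 & v_2-\mathrm{i}v_3 \\ v_2+\mathrm{i}v_3 & -v_1 \end{pmatrix}
\]
is an odd function of $v \in \mathrm{S}^2$, so $[v,\zeta] \mapsto ([v],u(v)\zeta)$
trivialises $\eta \oplus \eta$.

For (ii), recall that
$H^*(P^d;\mathbb{Z}/2)=(\mathbb{Z}/2)[a_1,\ldots,a_d]/(a_1^3,\ldots,a_d^3)$, and
that the real bundle underlying $\eta_s$ has total Stiefel-Whitney class $(1+a_s)^2$
(\cite[Section 4]{MS}). Suppose that $y(S,k)=[\omega]$. The total class $w$ is
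multiplicative and ignores trivial summands, so
\[
w(\omega)=\prod_{s \in S}(1+a_s)^2, \qquad
w_{2|S|}(\omega)=\prod_{s \in S}a_s^2 \neq 0.
\]
This is impossible, as $\omega$ has real rank $2(|S|-k)<2|S|$.
\end{proof}

\section{The range of the dimension-rank ratio}

\begin{thms}[Toms, Theorem 5.1, \cite{To1}]\label{range}
For every $c \in [0,\infty]$ there is a simple unital AH algebra $A_c$ of stable
rank one, with a unique state on $\K_0(A_c)$, for which $\drr(A_c)=c$.
\end{thms}

\begin{proof}
Put $c_i=\min\{c/2,\,i\}$, and define natural numbers $n_i$ and $d_i$ by
\begin{equation}\label{recursion}
n_1=1, \qquad d_i=\lfloor c_in_i \rfloor+1, \qquad n_{i+1}=(d_i+1)n_i.
\end{equation}
Then $n_i \to \infty$ and $2d_i/n_i \to c$. Moreover,
\[
d_{i+1}>c_in_{i+1}=(d_i+1)c_in_i \geq (d_i+1)(d_i-1),
\]
so $d_{i+1} \geq d_i^2$. Setting $X_i=P^{d_i}$, we may therefore let
\[
\pi_i^l:X_{i+1} \to X_i, \qquad 1 \leq l \leq d_i,
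\]
be the projection onto the co-ordinates $(l-1)d_i+1,\ldots,ld_i$.

Fix a sequence $(z_j)$ in $P^{\mathbb{N}}$ all of whose tails are dense. We regard a
function on $X_i$ as a function on $P^{\mathbb{N}}$ which depends only on the first
$d_i$ co-ordinates. Put $B_i=\mathrm{M}_{n_i}(\mathrm{C}(X_i))$, and define unital
embeddings $\phi_i:B_i \to B_{i+1}$ by
\[
\phi_i(f)=\diag\big(f \circ \pi_i^1,\ldots,f \circ \pi_i^{d_i},f(z_i)\big).
\]
Let $A_c=\lim_{i \to \infty}(B_i,\phi_i)$. On $\K_0(B_i)=\K^0(X_i)$ we have
$[1_{B_i}]=n_i[\theta]$ and
\begin{equation}\label{kmap}
\K_0(\phi_i)(x)=\sum_{l=1}^{d_i}(\pi_i^l)^*(x)+\rank(x)[\theta].
\end{equation}

\vspace{2mm}
\noindent
{\it The dimension-rank ratio.}
Since $\dim(X_i)=2d_i$, we have $\drr(A_c) \leq c$. For the reverse inequality, note
that the $\pi_i^l$ use disjoint sets of co-ordinates. Thus (\ref{kmap}) gives
\[
\K_0(\phi_i)\big(y(S,k)\big)=y\big(S',\,(d_i+1)k-|S|\big),
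\]
where $S'$ is a disjoint union of $d_i$ translates of $S$. If $k \geq 1$, then
$(d_i+1)k-|S| \geq 1$, because $|S| \leq d_i$. In other words, the connecting maps
preserve the family of classes in Lemma \ref{planes} (ii). None of these classes
becomes positive at any later stage, and so none becomes positive in $\K_0(A_c)$.

In particular, the image $x_i \in \K_0(A_c)$ of
$y(\{1,\ldots,d_i\},1) \in \K^0(X_i)$ is not positive. By Lemma \ref{planes} (i),
\begin{equation}\label{equation}
2n_i\,x_i=2(d_i-1)[1_{A_c}].
\end{equation}
Proposition \ref{lower} yields $\drr(A_c) \geq 2(d_i-1)/n_i$ for every $i$, and the
right hand side tends to $c$.

\vspace{2mm}
\noindent
{\it The state.}
The map (\ref{kmap}) multiplies ranks by $d_i+1$, so the maps
$x \mapsto \rank(x)/n_i$ define a state on $\K_0(A_c)$. To see that it is the only
one, let $\sigma$ be any state on $\K_0(B_i)$. Given $x \in \K_0(B_i)$, the class
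$x'=n_ix-\rank(x)[1_{B_i}]$ has rank zero. By Lemma \ref{stable},
$d_i[1_{B_i}]+mx'$ is positive for every $m \in \mathbb{Z}$. This forces
$\sigma(x')=0$, that is, $\sigma(x)=\rank(x)/n_i$.

\vspace{2mm}
\noindent
{\it Simplicity.}
The image of $f \in B_i$ at any later stage is block diagonal, with blocks of size
$n_i$, and its first block is $f$. Each connecting map at least doubles the number
of copies of a constant block. Hence, for $j \geq i$ and $m \geq 1$,
\begin{equation}\label{constant}
\text{the image of $f$ in $B_{j+m}$ has at least $m$ blocks equal to $f(z_j)$.}
\end{equation}
A non-zero closed ideal of $A_c$ contains a non-zero $f \in B_i$ for some $i$, and
$f(z_j) \neq 0$ for some $j \geq i$. By (\ref{constant}), the image of $f$ in
$B_{j+1}$ has a non-zero constant entry. The ideal therefore contains the unit.

\vspace{2mm}
\noindent
{\it Stable rank one.}
It suffices to approximate a non-invertible $f \in B_i$ by invertible elements of
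$A_c$. Choose $z \in X_i$ with $f(z)$ singular. For a suitable $j \geq i$, the
element $g=f+f(z)-f(z_j)$ of $B_i$ is as close to $f$ as we wish, and $g(z_j)$ is
singular. By (\ref{constant}), the image $G$ of $g$ in $B_{j+n_i}$ has $n_i$ constant
singular blocks. Their direct sum is a scalar matrix of nullity at least $n_i$. Move
these blocks to the front, and reduce their direct sum to diagonal form by row and
column operations. We obtain constant invertible matrices $U$ and $V$ such that
\[
UGV=\diag(0,g_2,\ldots,g_r),
\]
with every block, including the first, of size $n_i$. Moving the first block column
to the end puts each $g_l$ in position $(l,l-1)$. Thus $N=UGVW$ is nilpotent for
some permutation matrix $W$. The elements $U^{-1}(N+t1)(VW)^{-1}$, $t \neq 0$, are
invertible, and they tend to $G$ as $t \to 0$.
\end{proof}

The application made in \cite{To1} follows as it does there.

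\begin{cors}[Toms, Corollary 5.3, \cite{To1}]
There are uncountably many pairwise non-isomorphic simple unital AH algebras which
are not $\mathcal{Z}$-stable.
\end{cors}

\begin{proof}
By \cite[Theorem 1]{GJS}, the $\K_0$-group of a simple, unital, finite, and
$\mathcal{Z}$-stable $C^*$-algebra is weakly unperforated: if $mx>0$ for some
$m \geq 1$, then $x>0$. When $c>0$ we have $d_i \geq 2$ for large $i$, and
(\ref{equation}) shows that $\K_0(A_c)$ is not weakly unperforated. These algebras
are distinguished from one another by Theorem \ref{range}.
\end{proof}

We close with the origin of the recursion (\ref{recursion}). Suppose that
$0<c<\infty$ and that the limit is to have ratio $c$. By Proposition \ref{lower},
the class $x_i$ can be non-positive only if $(d_i-1)/n_i \leq c/2$, and
$\lfloor cn_i/2 \rfloor+1$ is the largest value of $d_i$ which this permits. The
inequality $d_{i+1} \geq d_i^2$ says that the largest value may be taken at every
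stage at once. For $c=2$ no co-ordinates are left over: $d_i$ runs through
$2,4,16,256,\ldots$, and $n_i=d_i-1$.

\end{document}
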